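\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\emph}{\textbf}

\title{Reconfiguration of Polygonal District Maps\\ via Logarithmically Many Recombinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Motivated by Markov chains that sample electoral maps, we study distances between subdivisions of a polygon.
A \emph{$k$-district map} is a subdivision into $k$ connected polygons, and a \emph{recombination} redraws two adjacent districts without changing their union or their areas.
Akitaya, Gonczi, Souvaine, T\'oth, and Weighill proved that $(\log n)^{O(\log k)}$ recombinations suffice between any two maps with $O(n)$ vertices and the same district areas. They obtained a tight bound only for $k=3$.

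We determine the worst-case distance up to a constant factor for every fixed $k$, and up to a factor of $O(\log^2 k)$ in general:
(1) $O(k\log k\log n)$ recombinations always suffice, even if the domain has holes, and all intermediate maps have complexity polynomial in $n$.
(2) For all $k\geq 3$ and $n\geq 4k$, some maps of a square into districts of equal area are $\Omega(k\log n/\log k)$ recombinations apart.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An electoral map divides a territory into $k$ connected districts of prescribed sizes. A common test for gerrymandering compares a given map with maps sampled by a Markov chain. DeFord et al.~\cite{DDS} introduced a widely used family of such chains, based on the \emph{recombination} move, which merges two districts and splits their union anew. Two basic questions are whether the space of maps is connected under this move, and how large its diameter is.

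When the territory is a graph, the answers depend on how much the district sizes may vary. Akitaya, Korman, Korten, Souvaine, and T\'oth~\cite{AKKST} showed that the space is connected if the graph is Hamiltonian and the permitted slack is at least the average district size. Their proof brings every partition to a canonical form, in which the districts are arcs of a Hamilton cycle, and uses the slack to shift these arcs around the cycle. They also showed that reachability is PSPACE-complete for small slack. On lattices, connectivity was proved for three simply connected districts with a slack of one vertex~\cite{Cannon,ADG}, while exactly balanced partitions can be locked~\cite{TF}.

Akitaya, Gonczi, Souvaine, T\'oth, and Weighill~\cite{AGSTW} introduced a continuous model, in which the districts are polygons and every move preserves their areas exactly. They proved that two maps of a simple polygon, with complexity $O(n)$ and the same district areas, are at most $(\log n)^{O(\log k)}$ moves apart. For $k=3$ they obtained the tight bound $\Theta(\log n)$. Their results leave the order of growth undetermined for $k\geq 4$. Since $(\log n)^{\log k}=k^{\log\log n}$, they also leave open whether the distance is polynomial in $k$ and $\log n$. We are not aware of any later improvement. In this paper we answer both questions, by carrying the canonical partitions of~\cite{AKKST} over to polygons.

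\paragraph{Definitions.}
A \emph{polygon} is a compact connected region of the plane bounded by finitely many pairwise disjoint simple closed polygonal curves. It is \emph{simple} if there is only one such curve. A \emph{$k$-district map} of a polygon $R$ is a set of $k$ interior-disjoint polygons, called \emph{districts}, whose union is $R$. Its \emph{complexity} is the total number of vertices of the districts. Two districts are \emph{adjacent} if they share a line segment. A \emph{recombination} replaces two adjacent districts by two polygons with the same union and the same two areas. Two maps of $R$ are \emph{compatible} if they have the same multiset of district areas.

\paragraph{Recombination Distance Problem:}
Determine the least number $\Delta(k,n)$ such that any two compatible $k$-district maps of complexity at most $n$ can be transformed into each other by at most $\Delta(k,n)$ recombinations. One move suffices for $k=2$, so we assume $k\geq 3$ throughout.

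\paragraph{Our Results.}
We prove that
\[
\Omega\left(\frac{k\log n}{\log k}\right)\;\leq\;\Delta(k,n)\;\leq\; O(k\log k\log n)
\qquad\text{for all } k\geq 3,\ n\geq 4k .
\]
In particular, $\Delta(k,n)=\Theta(\log n)$ for every fixed $k\geq 3$. The upper bound (Theorem~\ref{thm:upper}) holds for arbitrary areas and for domains with holes. The lower bound (Theorem~\ref{thm:lower}) holds already for equal areas in a square.

The method of~\cite{AKKST} requires a Hamilton cycle and some slack, and our problem provides neither. In Section~\ref{sec:fixed}, we obtain a cycle by walking around a dual spanning tree of a triangulation, and we line up all but the two largest districts along it. The area of those two serves as slack. The two input maps lead to different trees, which may differ in $\Omega(n^2)$ edges. In Section~\ref{sec:trees}, a rank argument shows that two local changes to the cycle remove an $\Omega(1/k)$ fraction of the difference. In Section~\ref{sec:upper}, we make the districts follow each local change at an amortized cost of $O(\log k)$ moves when the areas are equal, and we handle unequal areas by grouping. Section~\ref{sec:lower} contains the lower bound.

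Several ingredients come from earlier work. Thin corridors are used in~\cite{AGSTW}. Walking around a dual tree is a standard way to make a subdivided triangulation Hamiltonian~\cite{AHMS}, and the relation between interlacement and fundamental cycles of plane graphs goes back to de~Fraysseix~\cite{dF}. Our recursion on a sequence of changes follows the pattern of offline dynamic algorithms~\cite{Eppstein}. The lower bound is modeled on the use of minimal laminations to show that curve complexes have infinite diameter~\cite{MM}.

\section{Recombination along a Fixed Track}
\label{sec:fixed}

In this section, we define canonical maps, and show that every map is $O(k)$ moves away from one. We denote the districts by $D_1,\ldots,D_k$ and their areas by $a_1\geq\cdots\geq a_k$. Until the end of Section~\ref{sec:upper}, we scale the plane so that
\[
a_1+a_2=1 .
\]
In particular, $a_i\leq 1/2$ for all $i\geq 2$.

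\paragraph{Preliminaries.}
Consider a chain of convex quadrilaterals, each attached to its predecessor and its successor along two opposite sides, with no other intersections. We call their union a \emph{band} if the chain is open, and a \emph{track} if it is closed. Thus a band is a simple polygon and a track is an annulus. Sweep each quadrilateral by pairwise disjoint segments, called \emph{cross-sections}, from the side where the chain enters to the side where it leaves. An \emph{arc} is the band between two cross-sections, and its \emph{length} is its area. A simple polygonal path from the end of one band to the start of another can be thickened to an arbitrarily thin band that joins them.

Let $P$ be a triangulated polygon. The segments from the centroid of a triangle to the midpoints of its edges cut it into three \emph{kites}, one at each corner. Going counterclockwise around the centroid, we enter each kite at one midpoint and leave it at another. Let $T$ be a set of interior edges of the triangulation. We call them \emph{doors}, and the other interior edges \emph{walls}. If a kite is left at the midpoint of a door, its successor is the kite at the same vertex on the other side of the door. Otherwise, its successor is the next kite of its own triangle. The cycles of this permutation are the facial walks of the plane graph whose vertices are the triangles and whose edges are dual to $T$. If this graph is a tree, we call $T$ a \emph{spanning tree}. In that case there is only one cycle, and it visits all kites.

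We thicken these cycles as follows. Given $\eps>0$, fix in the interior of each kite a band, its \emph{body}, that runs from near its entry midpoint to near its exit midpoint, such that the bodies cover all but less than $\eps$ of the area of $P$. For any two kites that can be consecutive, fix a thin band, a \emph{connector}, that joins their bodies near the common midpoint and lies in the interior of the union of the two kites. Each body and connector has $O(1)$ quadrilaterals. For every set of doors, the bodies and the relevant connectors form disjoint tracks in the interior of $P$. For a spanning tree $T$ there is a single track, denoted by $C(T)$. Taking an arc of $C(T)$ for a small $\eps$ shows the following.
\begin{enumerate}
\item[$(\star)$] The interior of a polygon with $N$ vertices contains a simple polygon with $O(N)$ vertices and any prescribed smaller area.
\end{enumerate}

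Suppose that $D_3,\ldots,D_k$ are pairwise disjoint simple polygons in the interior of $R$. Then we call them \emph{islands}, and we call $D_1\cup D_2$ the \emph{sea}. The sea is a polygon of area 1. One recombination changes its division between $D_1$ and $D_2$ arbitrarily.

\begin{lemma}\label{lem:move}
Let $H$ be a band in the interior of $R$ that begins with an island $Y$ and avoids all other islands. Let $Y'$ be the arc of the same length at the other end of $H$. Then at most eight recombinations move $Y$ to $Y'$ and leave the other islands unchanged.
\end{lemma}
\begin{proof}
As $H\setminus Y$ lies in the sea, we can advance the island in four steps, each of length at most $1/4$. For one step, let $H'$ be the shortest arc of $H$ that contains the current and the next position. Removing $H'$ from the sea leaves a polygon of area at least $3/4>a_2$. By $(\star)$, we can recombine $D_1$ and $D_2$ so that $D_2$ is a simple polygon in the interior of this polygon. A recombination of the island with $D_1$ then performs the step. Afterwards $D_1$ is a polygon, since it is obtained from $R$ by removing disjoint simple polygons from the interior.
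\end{proof}

A \emph{slot} for $D_i$ is an arc of length $a_i+2\eps$. The island sits in the middle of its slot, between two \emph{margins} of length $\eps$. A map is \emph{canonical} for a track $C$ if $D_3,\ldots,D_k$ sit in interior-disjoint slots on $C$. The part of $C$ outside the slots is \emph{free}. It lies in the sea, so its length is at most 1. For a track $C(T)$ in $R$, the free length is at least $1-2k\eps$. Once the triangulation is fixed, we choose $\eps$ so small that $2k\eps<0.01$, every body is longer than $3\eps$, and
\begin{equation}\label{eq:eps}
a_i+a_j+4\eps<1-2k\eps\qquad\text{whenever } a_i+a_j<1 .
\end{equation}

\begin{lemma}\label{lem:canonical}
For any two compatible maps of complexity at most $n$, there is a triangulation of $R$ with $O(n^2)$ triangles, and there are spanning trees $T$ and $T^\circ$, such that $O(k)$ recombinations make the two maps canonical for $C(T)$ and $C(T^\circ)$, respectively.
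\end{lemma}
\begin{proof}
We process each map in three phases.

The first phase ensures that unions of districts have no pinch points. Call a point \emph{crowded} if it lies in at least four districts, or if it lies on $\partial R$ and in at least three districts. Every district that contains a crowded point $p$ occupies a single angular sector at $p$. Choose two districts with consecutive sectors. Transfer a tiny neighborhood of $p$ from one to the other, in exchange for a tiny triangle along their common segment. This recombination decreases the number of districts at $p$ and creates no crowded point. The incidences between crowded points and districts form a bipartite planar graph in which every point has degree at least three, so there are at most $6k$ incidences. Hence $O(k)$ moves eliminate all crowded points. Now every union of districts occupies contiguous sectors at each point. Therefore, the union of any family of districts that is connected under adjacency is a polygon.

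In the second phase, we process $D_2,\ldots,D_k$ in the order of a search of the adjacency graph from $D_1$. We maintain that the processed districts are disjoint simple polygons in the interior of the polygon that they form together with $D_1$. The next district $D$ then shares a segment with $D_1$. Attach to $D$ a small triangle of $D_1$ along this segment, and apply $(\star)$ to the enlarged polygon to find a simple polygon of area $\area(D)$ in its interior. One recombination with $D_1$ moves $D$ there. At the end of this phase, $D_2,\ldots,D_k$ are disjoint simple polygons in the interior of $R$, and the complexity is $O(n)$.

For the third phase, triangulate the overlay of the two resulting maps with $O(n^2)$ triangles. For each map, form a spanning tree from a spanning tree of the sea, a spanning tree of each island, and one door on the boundary of each island. The bodies in an island $D_i$ are consecutive along the track, and their total length exceeds $a_i-\eps$. Hence the slot for $D_i$ that starts at the first of these bodies ends less than $3\eps$ after the last one. The next body lies in $D_1$ and is longer than $3\eps$. So the slots are disjoint, and each lies in the interior of $D_i\cup D_1$. One recombination with $D_1$ moves each island into its slot.
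\end{proof}

A \emph{train} is a sequence of abutting slots of total length at most $0.55$. A single slot is a train. A \emph{slide} shifts a train along a track through a free arc. By Lemma~\ref{lem:move}, applied to the islands one at a time, a slide takes $O(1)$ recombinations per island. A track \emph{carries} a set of trains if they lie on it with disjoint interiors and the track avoids all other islands.

\begin{lemma}\label{lem:rotate}
If a track carries $t$ trains and has free length $g\geq 0.1$, then $O(t)$ slides make any prescribed arc of length $g$ free.
\end{lemma}
\begin{proof}
Push the trains together, so that the free part is a single arc $F$. Sliding the train that follows $F$ backward across $F$ advances $F$ by the length of that train. Doing so for all $t$ trains would advance $F$ by the length of the track minus $g$, in steps shorter than 1. As $g\leq 1$, we can stop when $F$ is at most 1 behind its target. For any $\delta\leq g$, a round in which every train slides forward by $\delta$ advances $F$ by $\delta$. Ten such rounds suffice.
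\end{proof}

\begin{lemma}\label{lem:sort}
Any two compatible maps that are canonical for the same track $C(T)$ are $O(k\log k)$ recombinations apart.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rotate}, we may assume that both maps have the same single free arc. It is enough to sort the islands by index and return the free arc to its place, since one more move makes the two seas agree. We use quicksort~\cite{Hoare}, splitting at the median. A block of $c$ slots can be slid across the free arc in $O(c)$ moves. So it remains to show that $O(c)$ moves separate a block of $c$ slots, next to the free arc, into its low and high elements.

We maintain, in this order, a block of low slots, a free arc $F_1$, the unprocessed slots, a free arc $F_2$, and a block of high slots. The free arcs have total length at least $1-2k\eps$. Let $Y$ and $Z$ be the first and the last unprocessed island. If $Y$ is low, slide it across $F_1$. If $Z$ is high, slide it across $F_2$. Otherwise $Y$ is high and $Z$ is low.

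If the slot of $Y$ fits in $F_2$, join $Y$ by a thin band through the sea to a position at the far end of $F_2$, and move it there by Lemma~\ref{lem:move}. Proceed symmetrically if the slot of $Z$ fits in $F_1$. If neither fits, then \eqref{eq:eps} implies that $Y$ and $Z$ both have area $1/2$. In this case we exchange their indices, which does not change the map, and slide. Each case processes an island in $O(1)$ moves.
\end{proof}

\section{Changing the Spanning Tree}
\label{sec:trees}

In this section, we ignore the districts and transform $C(T)$ into $C(T^\circ)$ by a small number of local changes (Corollary~\ref{cor:trees}).

A \emph{surgery} on a set of disjoint tracks removes at most two arcs, each of length at most $0.05$, and joins the remaining arcs by new bands into a set of disjoint tracks. A \emph{local change} turns one track into another in one of two ways:
\begin{enumerate}\itemsep 0pt
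\item[(a)] by a single surgery; or
\item[(b)] by a surgery that splits the track into two tracks, followed by a surgery that removes one arc from each and joins them.
\end{enumerate}

Every interior edge has two connectors on $C(T)$. To \emph{switch} the edge is to turn it from a wall into a door or vice versa. If its connectors lead from bodies $u_1$ and $u_2$ to bodies $v_1$ and $v_2$, respectively, then the new connectors lead from $u_1$ to $v_2$ and from $u_2$ to $v_1$. Two edges \emph{interlace} if their connectors alternate along $C(T)$. Switching one edge splits $C(T)$ into two tracks, and switching a second edge that interlaces the first joins them again. So switching two interlacing edges is a local change of type~(b).

\begin{lemma}\label{lem:interlace}
No two doors and no two walls of a spanning tree $T$ interlace. If $W$ is a set of walls and $V$ is a set of equally many doors, then switching $W\cup V$ yields a spanning tree if and only if the $W\times V$ interlacement matrix is nonsingular over $\mathbb{F}_2$.
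\end{lemma}
\begin{proof}
Deleting two edges from a plane tree, or adding two edges to it in the plane, gives three facial walks. Switching two interlacing edges gives only one. This proves the first claim.

The connectors of a door $d$ cut $C(T)$ into two arcs, which visit the triangles of the two components of $T-d$. A wall $w$ has one connector in each incident triangle. Hence $w$ and $d$ interlace if and only if $d$ lies on the fundamental cycle of $w$. The second claim is now the standard binary representation of a graphic matroid by its fundamental cycles~\cite{Oxley}.
\end{proof}

Let $\lambda=\area(R)$, and note that $\lambda\geq 1$.

\begin{lemma}\label{lem:rank}
If $|T^\circ\setminus T|=m\geq 1$, then at most two local changes transform $C(T)$ into $C(T')$ for a spanning tree $T'$ with $|T^\circ\setminus T'|\leq (1-\Omega(1/\lambda))\,m$. If there are two changes, the track between them also comes from a spanning tree.
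\end{lemma}
\begin{proof}
Let $A$ be the interlacement matrix of the walls in $T^\circ\setminus T$ and the doors in $T\setminus T^\circ$. By Lemma~\ref{lem:interlace}, it has rank $m$. Cut $C(T)$ into $q=O(\lambda)$ arcs of length at most $0.01$, called \emph{sectors}, without cutting any connector. Partition the $m$ walls, and separately the $m$ doors, into \emph{classes} according to the pair of sectors that contain their connectors. This partitions $A$ into blocks. A class is \emph{internal} if its two sectors coincide, and \emph{external} otherwise. Since walls do not interlace, the external wall classes form a simple outerplanar graph on the sectors. So there are at most $2q$ external wall classes, and at most $3q$ wall classes in all. The same holds for doors.

We first find a block of large rank. The \emph{span} of a class in a sector is the shortest arc of the sector that contains all connectors of the class in that sector. A wall class and a door class \emph{overlap} if their spans intersect in some sector. Suppose that a sector meets $x$ external wall classes and $y$ external door classes. Along this sector, the external walls appear in the reverse order of their other connectors, so the $x$ spans are pairwise disjoint. Likewise, the $y$ spans are pairwise disjoint. Hence at most $x+y$ pairs of external classes overlap in this sector. Its two internal classes account for at most $x+y+1$ further pairs. Summing over the sectors gives at most $17q$ overlapping pairs.

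If two classes do not overlap, then the cyclic order of their spans determines whether their edges interlace, so their block is constant. If we replace all blocks of overlapping pairs by zeros, the resulting matrix therefore has at most $3q$ distinct rows. Let $\rho$ be the maximum rank of a block of an overlapping pair, or $0$ if there is none. Then $m\leq 3q+17q\rho$, and so
\[
\max\{\rho,1\}\geq \frac{m}{20q}.
\]
If $\rho\leq 1$, we switch the two edges of any nonzero entry of $A$, and we are done. Otherwise, choose a nonsingular $\rho\times\rho$ submatrix in the block of an overlapping pair, and let $E$ be the set of its $2\rho$ edges. Switching $E$ yields a spanning tree $T'$ with $|T^\circ\setminus T'|=m-\rho$. The two classes share a sector, so the connectors of $E$ lie in at most three sectors.

Case~1: They lie in at most two sectors. Then $C(T)$ and $C(T')$ agree outside of these sectors, and they differ by a local change of type~(a).

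Case~2: They lie in three sectors. Then both classes are external. Name the sectors $S$, $S'$, $S''$ in cyclic order, where $S$ is the shared one. Call an edge of $E$ \emph{early} if it joins $S$ to $S'$, and \emph{late} if it joins $S$ to $S''$. An early and a late edge interlace if and only if the early one comes first in $S$. The submatrix has no zero row or column. Hence the first edge $e$ of $E$ along $S$ is early, the last edge $f$ is late, and these two interlace.

Switch $e$ and $f$. In the new track, the following three arcs are consecutive, joined by two new connectors: the part of $S'$ before $e$, the part of $S$ between $e$ and $f$, and the part of $S''$ after $f$. Edges in the same class do not interlace, so all other early edges precede $e$ in $S'$, and all other late edges follow $f$ in $S''$. Thus a single arc of length at most $0.03+2\eps<0.05$ contains all connectors of $E\setminus\{e,f\}$. A local change of type~(a) switches these edges and produces $C(T')$.
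\end{proof}

Initially $m=O(n^2)$, so repeated application gives the following.

\begin{corollary}\label{cor:trees}
There is a sequence of $O(\lambda\log n)$ local changes from $C(T)$ to $C(T^\circ)$, each of which produces the track of a spanning tree.
\end{corollary}

\section{Recombination along a Changing Track}
\label{sec:upper}

In this section, we make the islands follow the sequence in Corollary~\ref{cor:trees}. To control the cost of very small districts, we first group the slots into trains of comparable length and comparable cardinality.

\begin{lemma}\label{lem:trains}
The slots can be grouped into $K$ trains, where $\lambda-1\leq K\leq k$, such that each train has $O(k/K)$ slots and at most one train is shorter than $1/4$.
\end{lemma}
\begin{proof}
Each slot has length at most $0.51$. Let $\sigma\geq\lambda-1$ be their total length, and let $\theta=\sigma/(100k)\leq 0.01$. Set aside the slots of length at most $\theta$. The others have total length at least $0.99\sigma$. Let each slot of length at least $1/4$ form its own group. Collect the shorter ones greedily, closing a group as soon as its length reaches $1/4$. All groups have length at most $0.51$, and at most one is shorter than $1/4$. Their number $K$ therefore satisfies $\sigma\leq K\leq 4\sigma+1$. Each group has at most $\min\{k,0.51/\theta\}=O(k/K)$ slots. Finally, distribute the slots that were set aside evenly among the groups. A group receives at most $k/K+1$ of them, of total length at most $0.02$.
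\end{proof}

From now on we use these trains. Suppose that a track $C_0$ carries some of them. A sequence of local changes $C_0,\ldots,C_b$ in the interior of $R$ is \emph{admissible} if
\begin{enumerate}\itemsep 0pt
\item[(i)] the length of each $C_j$ exceeds the total length of these trains by at least $0.99$; and
\item[(ii)] all tracks involved, including those in the middle of a change of type~(b), avoid the islands of the other trains.
\end{enumerate}

\begin{lemma}\label{lem:single}
If $C_0$ carries $t$ trains and $C_0,C_1$ is admissible, then $O(t)$ slides bring these trains onto $C_1$.
\end{lemma}
\begin{proof}
A surgery that removes only free arcs leaves all trains on the new tracks, and does not change the map. So we only need to clear the arcs that are removed. Lemma~\ref{lem:rotate} does this for a single arc. Suppose that the first surgery removes $I_1$ and $I_2$, and write $C_0$ as $I_1,P_1,I_2,P_2$ in cyclic order.

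By Lemma~\ref{lem:rotate}, we can pack the trains consecutively from the start of $P_1$. Leave in place those that end at least $0.1$ before the end of $P_1$. If any other trains remain, slide them forward, last train first, so that they are packed from the start of $P_2$. In that case less than $0.1+0.55$ of $P_1$ is free. Hence these trains fit in $P_2$, and leave at least $0.99-0.65-0.1>0.1$ of it free.

Now $I_1$ and $I_2$ are free, which settles type~(a). Moreover, each of $P_1$ and $P_2$ either contains no train or has free length at least $0.1$. For type~(b), we can therefore apply Lemma~\ref{lem:rotate} to each intermediate track that carries a train, and clear the arcs of the second surgery.
\end{proof}

Lemma~\ref{lem:single} already leads to a bound of $O(k^2\log n)$. To improve it, we let the track bypass the trains that are not affected by the upcoming changes.

\begin{lemma}\label{lem:batch}
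If $C_0$ carries $t$ trains and $C_0,\ldots,C_b$ is admissible, then $O(t+b\log(2b))$ slides bring these trains onto $C_b$.
\end{lemma}
\begin{proof}
We use recursion on $b$. The case $b=1$ is Lemma~\ref{lem:single}, so let $b\geq 2$.

\smallskip\noindent\textbf{Parking.}
Consider the part of $C_0$ that no surgery in the sequence removes. Each surgery increases the number of maximal surviving arcs of $C_0$ by at most two, and decreases their total length by at most $0.1$. So the rest of $C_0$ consists of $O(b)$ arcs of total length $O(b)$. Call a train \emph{parked} if it lies in the surviving part, and \emph{active} otherwise. All trains but one have length at least $1/4$, so there are at most $cb$ active trains, for an absolute constant $c$.

The arc $X$ occupied by a parked train belongs to a track at every stage of the sequence. Replace it at all stages by the same \emph{detour}. This is a thin band, of length less than $\eps$, with the same first and last cross-sections as $X$. It leaves the track within the first margin of $X$, runs just outside the left side of $X$, and returns within the last margin. There are finitely many stages, and at each stage the tracks are embedded and disjoint. Hence the detours can be chosen to avoid each other, the remaining parts of the tracks, and all islands that are not in active trains. The modified sequence is obtained by the same surgeries, and it is admissible for the active trains.

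\smallskip\noindent\textbf{Recursion.}
Apply the lemma to the first $\lceil b/2\rceil$ changes of the modified sequence, and then to the others. The active trains are now on the modified copy of $C_b$. The parked trains have not moved.

\smallskip\noindent\textbf{Removing the detours.}
Let $x$ be the first cross-section of a detour. By Lemma~\ref{lem:rotate}, we can make the free part a single arc $F$ that starts at $x$. We sweep once around the track from $x$. We maintain that the free part is a single arc $F$, of length at least $0.99$, and that no remaining detour starts before $F$ does. Consider the first remaining detour.

If it is contained in $F$, replace it by the original arc, together with the parked train, and slide this train back to the start of $F$. Otherwise the detour ends after $F$ does, so it starts at least $0.99-\eps$ after the start of $F$. In this case, slide the train that follows $F$ backward across $F$. This advances the start of $F$ by at most $0.55$. Both cases preserve the invariant, and each train slides at most once in the sweep. When no detour remains, all $t$ trains are on $C_b$.

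\smallskip
The number $f(t,b)$ of slides satisfies $f(t,1)=O(t)$ and
\[
f(t,b)\leq O(t)+f(cb,\lceil b/2\rceil)+f(cb,\lfloor b/2\rfloor),
\]
which solves to $f(t,b)=O(t+b\log(2b))$.
\end{proof}

Combining the lemmas yields the upper bound.

\begin{theorem}\label{thm:upper}
Any two compatible $k$-district maps of complexity at most $n$, in a polygon that may have holes, can be transformed into each other by $O(k\log k\log n)$ recombinations. All intermediate maps have complexity $n^{O(1)}$, with an exponent independent of $k$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:canonical}, we can make the maps canonical for $C(T)$ and $C(T^\circ)$. By Lemma~\ref{lem:sort}, we can arrange the slots on $C(T)$ into the $K$ trains of Lemma~\ref{lem:trains}. Corollary~\ref{cor:trees} gives a sequence of $O(K\log n)$ local changes from $C(T)$ to $C(T^\circ)$. It is admissible, since $1-2k\eps>0.99$. Cut it into $O(\log n)$ batches of at most $K$ changes. By Lemma~\ref{lem:batch}, a batch takes $O(K\log(2K))$ slides, and each slide takes $O(k/K)$ recombinations. So $O(k\log k\log n)$ moves make the first map canonical for $C(T^\circ)$. Since recombinations are reversible, another application of Lemma~\ref{lem:sort} completes the transformation.

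As for the complexity, the track of a spanning tree has $O(n^2)$ quadrilaterals. A detour needs only $O(1)$ more quadrilaterals than the arc that it follows, so each of the $O(\log k)$ levels of recursion adds $O(k)$ quadrilaterals. As $k\leq n$, every island in a slot has $O(n^2)$ vertices. The thin bands in Lemma~\ref{lem:sort} and the district $D_2$ in Lemma~\ref{lem:move} are drawn anew each time, with complexity linear in that of $R$ and the islands.
\end{proof}

\section{Lower Bound}
\label{sec:lower}

In this section, we show that the factor $\log n$ is necessary for every $k\geq 3$, and that the dependence on $k$ in Theorem~\ref{thm:upper} is nearly optimal.

\begin{theorem}\label{thm:lower}
For all $k\geq 3$ and $n\geq 4k$, there are two maps of the unit square of complexity at most $n$, each with $k$ districts of area $1/k$, that are $\Omega(k\log n/\log k)$ recombinations apart.
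\end{theorem}

We wind one district through the square so that all other districts are forced to follow it for a long distance. A recombination leaves $k-2$ districts unchanged, and any of them exerts the same force on the two new districts.

\paragraph{Construction.}
Let $\alpha$ be the golden ratio, and let $\Lambda$ be the lattice generated by $(1,0)$ and $(\alpha,1)$. Let $S$ be the quotient of the plane by the isometries $z\mapsto\pm z+v$, $v\in\Lambda$, with projection $p\colon\mathbb{R}^2\to S$. The surface $S$ is a polyhedral sphere with four cone points, the images of $\frac12\Lambda$. Away from these points, $p$ is a locally isometric covering.

If $2x\notin\mathbb{Z}+\alpha\mathbb{Z}$, then $p$ is injective on the vertical line with abscissa $x$, and the image of this line contains no cone point. Fix two such numbers $x_0$ and $x_1$ with $x_0\pm x_1\notin\mathbb{Z}+\alpha\mathbb{Z}$. The images of the two lines are then disjoint. Cutting $S$ along the slit $p(\{x_1\}\times[0,1])$ yields a polyhedral disk. Hence there is a piecewise linear map $h$ from the unit square $R$ onto $S$ that takes the interior of $R$ homeomorphically onto the complement of the slit. After composing $h$ with a piecewise linear homeomorphism of $R$, we may assume that the closed bottom third of $R$ contains no preimage of a cone point. The map $h$ does not depend on $k$ or $n$. So there is a constant $\kappa>0$ such that $\area(h(D))\geq\kappa\cdot\area(D)$ for every polygon $D\subseteq R$.

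For a district $D$, let $\widetilde{D}=p^{-1}(h(\operatorname{int}D))$. These sets are open and invariant under $\Lambda$, and they are disjoint for distinct districts of a map. For $L\geq 1$, we say that $D$ is \emph{$L$-long} if $\widetilde{D}$ contains a path that lies in a vertical strip of width $1/L$ and whose endpoints differ in height by $L$. An $L$-long district is also $L'$-long for $1\leq L'\leq L$.

\begin{lemma}\label{lem:long}
There is a constant $c\geq 2$ with the following property. If all districts of a map of $R$ have area $1/k$, and one of them is $L$-long for some $L\geq ck$, then all of them are $L/(ck)$-long.
\end{lemma}
\begin{proof}
Let $\gamma$ be a path that shows that one district is $L$-long, and let $D$ be another district. Put $L'=L/(ck)$, and choose a point $z=(z_x,z_y)\in\widetilde{D}\setminus\frac12\Lambda$. The translates $\gamma+(i+j\alpha,j)$, for $i,j\in\mathbb{Z}$, avoid $\widetilde{D}$. If $c$ is large, then for at least $L-2L'-1\geq L/2$ consecutive values of $j$, they cross the horizontal slab $|y-z_y|\leq L'$ from bottom to top.

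Any $N$ consecutive multiples of $\alpha$ leave gaps of length $O(1/N)$ modulo 1. Indeed, $\alpha$ is within $1/q^2$ of a reduced fraction whose denominator is a Fibonacci number $q\in[N/2,N]$. Consequently, there is an absolute constant $\beta$ such that one of the translates that cross the slab lies in the strip $z_x-\beta/L<x<z_x$, and another lies in the strip $z_x<x<z_x+\beta/L$.

Let $Q$ be the rectangle centered at $z$ with width $2\beta/L$ and height $2L'$. Its area is $4\beta/(ck)$. By path lifting, the projection of the component of $\widetilde{D}$ that contains $z$ covers $h(\operatorname{int}D)$, except possibly for cone points. So this component has area at least $\kappa/k$. For $c>4\beta/\kappa$ it is not contained in $Q$, and hence it contains a path in $Q$ from $z$ to $\partial Q$. The two translates prevent this path from reaching the left or the right side of $Q$. Thus its endpoints differ in height by $L'$. It lies in a strip of width $2\beta/L$, which is at most $1/L'$ for $c\geq 2\beta$.
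\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The target map consists of $k$ horizontal strips. The bottom third of $R$ is compact and simply connected, and its image avoids the cone points. So the restriction of $h$ to it lifts to the plane, and all lifts are congruent and bounded. Hence there is a constant $L_0\geq 1$ such that the lowest strip is not $L_0$-long.

For the initial map, consider $h^{-1}(p(\{x_0\}\times[0,L]))$. This is a simple polygonal path in the interior of $R$ with $O(L)$ edges. Extend it to a triangulation of $R$ with $O(L)$ triangles. The path does not separate $R$, so there is a spanning tree $T$ for which all edges of the path are walls. Construct the track $C(T)$ with $\eps<1/k$, and let $k-1$ disjoint arcs of length $1/k$ be districts. The rest of $R$ is the last district. It contains the path in its interior, so it is $L$-long. This map has complexity $O(L+k)$.

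By Lemma~\ref{lem:long}, all initial districts are $L/(ck)$-long, provided that $L\geq ck$. Let $r=\lfloor(k-1)/2\rfloor\geq 1$. Any sequence of at most $r$ recombinations leaves some district unchanged. By induction on $j$ and Lemma~\ref{lem:long}, all districts are $L/(ck)^{j+1}$-long after at most $jr$ recombinations, as long as this number is at least 1. While it is at least $L_0$, the target has not been reached. So the distance between the two maps is at least
\[
r\left(\frac{\log(L/L_0)}{\log(ck)}-2\right).
\]
If $n\geq k^{c'}$ for a sufficiently large constant $c'$, we can take $L=\Theta(n)$, and the bound is $\Omega(k\log n/\log k)$. For $4k\leq n<k^{c'}$, the claimed bound is $\Omega(k)$. It holds for the maps with $k$ horizontal and with $k$ vertical strips, which have no district in common.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have shown that the worst-case recombination distance between compatible polygonal maps is $\Theta(\log n)$ for every fixed $k\geq 3$, and that it is $k\log n$ up to a factor of $O(\log k)$ in either direction. Our bounds do not determine the exact dependence on $k$, and we leave the remaining gap of $\log^2 k$ as an open problem.

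Our moves rely on very thin corridors, whereas districts in applications are expected to be compact. It would be interesting to bound the distance when all intermediate districts must have a prescribed minimum width. Finally, we do not know whether the distance between two given maps can be computed, or approximated within a constant factor, in polynomial time.

\begin{thebibliography}{12}

\bibitem{ADG}
Hugo~A. Akitaya, Kyle Dituro, Andrei Gonczi, Matias Korman, Diane~L. Souvaine, Frederick Stock, and Csaba~D. T\'oth.
\newblock Redistricting in triangular and square grids.
\newblock In \textit{Proc. Symposium on Simplicity in Algorithms (SOSA)}, 2026.

\bibitem{AGSTW}
Hugo~A. Akitaya, Andrei Gonczi, Diane~L. Souvaine, Csaba~D. T\'oth, and Thomas Weighill.
\newblock Reconfiguration of polygonal subdivisions via recombination.
\newblock In \textit{Proc. 31st European Symposium on Algorithms (ESA)}, LIPIcs, article~6, 2023.
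\newblock doi:10.4230/LIPIcs.ESA.2023.6.

\bibitem{AKKST}
Hugo~A. Akitaya, Matias Korman, Oliver Korten, Diane~L. Souvaine, and Csaba~D. T\'oth.
\newblock Reconfiguration of connected graph partitions via recombination.
\newblock 2020. arXiv:2011.07378.

\bibitem{AHMS}
Esther~M. Arkin, Martin Held, Joseph S.~B. Mitchell, and Steven~S. Skiena.
\newblock Hamiltonian triangulations for fast rendering.
\newblock \textit{The Visual Computer}, 12(9):429--444, 1996.

\bibitem{Cannon}
Sarah Cannon.
\newblock Irreducibility of recombination Markov chains in the triangular lattice.
\newblock 2023. arXiv:2305.17239.

\bibitem{dF}
Hubert de~Fraysseix.
\newblock Local complementation and interlacement graphs.
\newblock \textit{Discrete Mathematics}, 33(1):29--35, 1981.

\bibitem{DDS}
Daryl~R. DeFord, Moon Duchin, and Justin Solomon.
\newblock Recombination: A family of Markov chains for redistricting.
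\newblock 2019. arXiv:1911.05725.

\bibitem{Eppstein}
David Eppstein.
\newblock Offline algorithms for dynamic minimum spanning tree problems.
\newblock \textit{Journal of Algorithms}, 17(2):237--250, 1994.

\bibitem{Hoare}
C.~A.~R. Hoare.
\newblock Quicksort.
\newblock \textit{The Computer Journal}, 5(1):10--16, 1962.

\bibitem{MM}
Howard~A. Masur and Yair~N. Minsky.
\newblock Geometry of the complex of curves~I: Hyperbolicity.
\newblock \textit{Inventiones Mathematicae}, 138(1):103--149, 1999.

\bibitem{Oxley}
James Oxley.
\newblock \textit{Matroid Theory}.
\newblock Oxford University Press, 2nd edition, 2011.

\bibitem{TF}
Jamie Tucker-Foltz.
\newblock Locked polyomino tilings.
\newblock 2023. arXiv:2307.15996.

\end{thebibliography}

\end{document}
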